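\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Xb}{\overline X}
\newcommand{\gb}{\overline g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Conformal compactness and Weyl curvature in $L^p$]
{An integral characterization of conformally compact Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^n,g)$, $n\ge4$, be complete and noncompact with $\Ric=-(n-1)g$. We prove that if $X$ contains an essential set and its Weyl tensor lies in $L^p$ for some finite $p$, then $X$ is conformally compact, with a continuous compactified metric. For $\frac{n-1}2<p<\infty$ these hypotheses hold if and only if $X$ has a continuous compactification whose conformal infinity belongs to the critical Besov space $B^{(n-1)/p}_{p,p}$. In particular, finite energy $\int|W|^{n/2}$ corresponds exactly to compactifications of class $C^0\cap W^{2,n/2}$. This is a hyperbolic counterpart of the theorem of Bando, Kasue and Nakajima.
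\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete Ricci flat $n$-manifold with Euclidean volume growth and curvature in $L^{n/2}$ is asymptotically locally Euclidean (ALE). This theorem of Bando, Kasue and Nakajima \cite{BKN}, see also \cite{CT}, produces coordinates at infinity from one intrinsic integral. When the Einstein constant is negative, conformally compact manifolds take the place of ALE manifolds, and one would like to recognize them from a curvature integral as well.

Throughout, an \emph{Einstein manifold} is a connected, complete, noncompact manifold $(X^n,g)$ with
\[
\Ric=-mg,\qquad m:=n-1\ge3 .
\]
Its Weyl tensor $W$ is the difference between its curvature tensor and that of constant curvature $-1$. Hyperbolic manifolds with cusps show that something must replace the hypothesis on volume growth. The customary condition is the following \cite{BM,GJS}.

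\begin{defn}
A compact domain $\bD\subset X$ is an \emph{essential set} if its boundary $\Sigma$ is smooth and strictly convex, every geodesic segment with endpoints in $\bD$ lies in $\bD$, and the sectional curvature is negative outside $\bD$.
\end{defn}

We write $\rho$ for the distance to $\bD$. By \cite{BM}, the normal exponential map is a diffeomorphism from $[0,\infty)\times\Sigma$ onto the closure of $X\setminus\bD$. There $g=d\rho^2+g_\rho$.

We call $(X,g)$ \emph{$C^0$-conformally compact} if $X$ is the interior of a smooth compact manifold with boundary $\Xb$ such that, for a smooth defining function $x$, the tensor $\gb=x^2g$ extends to a continuous Riemannian metric on $\Xb$. The conformal class induced on $\partial X$ is the \emph{conformal infinity}.

Compactifications of manifolds with an essential set were constructed in \cite{Ba,BG,HQS,G}, always from a pointwise exponential rate of convergence of the curvature to $-1$. Gicquaud, Ji and Shi \cite{GJS} raised the problem of using an integral bound instead. For $n\ge7$ and $p<\frac{n-1}2$ they deduced exponential decay from $W\in L^p$, and hence conformal compactness. In this range, however, the conformal infinity is forced to be locally conformally flat. A general smoothly compactifiable Einstein metric with $n\ge5$ has $W\in L^p$ only for $p>\frac{n-1}2$, and the conformally invariant exponent $n/2$ also lies above this threshold. We solve the problem for all exponents and in all dimensions.

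\begin{thm}\label{thmA}
Let $(X^n,g)$, $n\ge4$, be an Einstein manifold with an essential set $\bD$. If $W\in L^p(X,g)$ for some $p\in[1,\infty)$, then $(X,g)$ is $C^0$-conformally compact. One can take $\Xb$ diffeomorphic to $\bD$ and $x=e^{-\rho}$ near $\partial X$.
\end{thm}

Above the threshold, the exponent $p$ measures exactly the regularity at infinity.

\begin{thm}\label{thmB}
Let $(X^n,g)$, $n\ge4$, be an Einstein manifold and let $\frac{n-1}2<p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has an essential set and $W\in L^p(X,g)$.
\item $X$ has a $C^0$-conformal compactification such that $x^2\partial^2\gb\in L^p(dV_g)$ in the charts of a finite atlas of $\Xb$.
\item $X$ has a $C^0$-conformal compactification whose conformal infinity contains a continuous metric of Besov class $B^{(n-1)/p}_{p,p}$.
\end{enumerate}
\end{thm}

Since $dV_g=x^{-n}dV_{\gb}$, the case $p=n/2$ reads as follows.

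\begin{cor}\label{corC}
An Einstein manifold has an essential set and $\int_X|W|^{n/2}dV_g<\infty$ if and only if it has a conformal compactification of class $C^0\cap W^{2,n/2}$. For $n=4$, this holds if and only if it has a $C^0$-conformal compactification with conformal infinity of class $C^0\cap H^{3/2}$.
\end{cor}

For smooth compactifications in dimension four, $\int|W|^2$ and the Euler characteristic determine the renormalized volume \cite{A2}. Corollary \ref{corC} is thus also an Einstein analogue of Bishop's theorem \cite{Bi}, which identifies $H^{3/2}$ curves with the boundaries of minimal surfaces of finite total curvature in $\bH^3$.

Theorem \ref{thmA} cannot be reduced to the earlier compactification theorems: for every $p>\frac{n-1}2$ there are examples without any exponential decay (Proposition \ref{propEx}). The spaces in Theorem \ref{thmB} are critical. They do not embed in $L^\infty$, and they lie outside the scope of the regularity and Fredholm theories of \cite{CDLS,Le,ALM}, where $\gb$ is at least H\"older continuous.

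We now outline the proofs. The metrics $e^{-2\rho}g_\rho$ vary at a rate which belongs to $L^p(X)$, and such a function need not be integrable along every ray. We therefore give up Fermi coordinates. Projecting the curvature energy to $\Sigma$ gives a finite measure. We move the slices by a flow which cancels the variation of the metric at the local barycenter of this measure. Along each trajectory, the remaining variation is bounded by the rate at which the nearby mass decreases, so it is integrable.

Behind this construction is the discovery of Bourgain and Brezis \cite{BB} that a differential form in a critical Sobolev space can be made bounded by adding an exact form. We prove a nonlinear version for the diffeomorphism group. Related results are the bi-Lipschitz parametrizations of Toro \cite{T} for surfaces, and of Bonk, Heinonen and Saksman \cite{BHS}, who use flows, for conformally flat metrics. Local barycenters also drive the transport map of \cite{KM}.

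For the converse we use harmonic functions as tangential coordinates at infinity, an idea present in \cite{BG,G}, and we define the radial coordinate algebraically from them. The tangential part of the metric is then harmonic up to quadratic terms. We absorb these terms by an estimate on Green potentials, in the manner of Garsia's norm on BMO.

Section \ref{secBasic} contains the estimates for the slices. In Section \ref{secComp} we prove Theorem \ref{thmA} and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Section \ref{secWeyl} proves (iii)$\Rightarrow$(i). Section \ref{secApp} treats Cartan--Hadamard manifolds, static spacetimes and the examples.

\section{Basic Estimates}\label{secBasic}

The purpose of this section is to bound the second fundamental form of the slices in terms of a finite measure on $\Sigma$. Here and in Section \ref{secComp}, $(X,g)$ is an Einstein manifold with an essential set and $W\in L^p$. \emph{Bounded geometry} means that the injectivity radius is positive and that each covariant derivative of the curvature is bounded. We set
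\[
A=\nabla^2\rho-(g-d\rho^2),\qquad\text{so that}\qquad \partial_\rho g_\rho=2g_\rho+2A .
\]
The first lemma is essentially contained in \cite[\S2]{GJS}.

\begin{lem}\label{lemBG}
$X$ has bounded geometry. The function $w(z)=\|W\|_{L^p(B_1(z))}$ belongs to $L^p$, and $|\nabla^jW|\le C_jw$ for all $j\ge0$. Both $w$ and $A$ tend to zero at infinity.
\end{lem}

\begin{proof}
Outside $\bD$ the sectional curvatures are negative and $\Ric=-mg$, so they lie in $[-m,0]$. The Einstein equation then bounds all derivatives of the curvature. The Riccati equation shows that $\rho$ is convex, with strictly convex level sets.

Suppose that the minimum of the injectivity radius over $\{\rho\le R\}$ is less than the conjugate radius. It is then realized by a geodesic loop, which stays in $\{\rho\le R\}$ by convexity. Klingenberg's lemma, applied at the midpoint, shows that the loop is a closed geodesic. The convex function $\rho$ is constant on it, so it lies in $\bD$. This bounds the injectivity radius from below.

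The Weyl tensor satisfies $\Delta W+2mW+W*W=0$, which we regard as a linear equation with bounded coefficients. Interior estimates give $|\nabla^jW|\le C_jw$. Clearly $w\to0$, and $w\in L^p$ by Fubini's theorem. Finally, the extreme principal curvatures $\lambda>0$ of the slices satisfy $\lambda'+\lambda^2=1+o(1)$ almost everywhere along each ray. Hence they tend uniformly to $1$.
\end{proof}

Since $W$ is bounded, we may increase $p$. We assume from now on that $p>m/2$. The components of $\Sigma$ are treated separately, so we argue as if $\Sigma$ were connected. Let $\delta=\delta_\rho(y,y')$ be the distance function of $(\Sigma,g_\rho)$.

\begin{lem}\label{lemMeasure}
There are a bounded function $a\in L^p$ on $\{\rho\ge1\}$, tending to zero at infinity, and a finite measure $\nu\neq0$ on $\Sigma$ without atoms, such that
\[
|\nabla^jA|\le C_j\,a\quad(j\ge0),\qquad a(\rho,y)^p\le\nu\{y':\delta_\rho(y,y')\le C\}.
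\]
\end{lem}

\begin{proof}
The Riccati equation reads
\[
\nabla_{\partial_\rho}A+2A+A^2=-W(\cdot,\partial_\rho,\cdot,\partial_\rho).
\]
We differentiate it $j$ times. In the commutator of $\nabla^j$ with $\nabla_{\partial_\rho}$, the terms of top order are given by the action of $\nabla^2\rho\ge0$ on the derivative indices, and they have a favorable sign. Thus, once the lower derivatives of $A$ are known to be bounded,
\[
\partial_\rho|\nabla^jA|\le-(2-C_j|A|)\,|\nabla^jA|+C_j\Big(w+\sum_{i<j}|\nabla^iA|\Big).
\]
As $A\to0$, induction on $j$ gives, for every $\lambda\in(0,2)$,
\[
|\nabla^jA|\le C_{j,\lambda}\,a_0,\qquad
a_0(\rho,y):=e^{-\lambda\rho}+\int_0^\rho e^{-\lambda(\rho-s)}w(s,y)\,ds .
\]
Fix $\lambda>m/p$. The logarithmic derivative of the volume element along the rays is $m+o(1)$, so $a_0\in L^p$ by Young's inequality. Put $a(z)=\|a_0\|_{L^p(B_1(z))}$, and let $\nu$ be the image of $a_0^p\,dV_g$ under the projection to $\Sigma$. The Sobolev inequality on unit balls gives the first estimate. The second holds because $B_1(\rho,y)$ projects into a $g_\rho$-ball of bounded radius about $y$.
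\end{proof}

In particular all derivatives of $d\rho$ are bounded. The slices $(\Sigma,g_\rho)$, $\rho\ge1$, therefore have uniformly bounded geometry.

\section{Construction of the compactification}\label{secComp}

In this section we find diffeomorphisms $\phi_\rho$ of $\Sigma$ such that $e^{-2\rho}\phi_\rho^*g_\rho$ converges uniformly. We work on $\{\rho\ge\rho_0\}$, with $\rho_0$ so large that $|A|\le\frac12$. Define
\[
\mu(\rho,y)=\int_\Sigma\frac{d\nu(y')}{1+\delta},\qquad
q(\rho,y)=\frac1\mu\int_\Sigma\frac{\delta\,d\nu(y')}{(1+\delta)^2}\in[0,1].
\]
Thus $\mu$ is the mass seen from $(\rho,y)$, and $q$ is small when this mass is concentrated near $y$. Distances grow at least like $e^{\rho/2}$ and $\nu$ has no atoms. Together with Lemma \ref{lemMeasure}, this gives
\begin{equation}\label{eqMu}
a\le C\mu^{1/p},\qquad \lim_{\rho\to\infty}\sup_\Sigma\mu(\rho,\cdot)=0 .
\end{equation}
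We write $\nabla^\Sigma$ for the connection of $g_\rho$.

\begin{lem}\label{lemY}
There is a smooth vector field $Y$, tangent to the slices and bounded with all its covariant derivatives, such that
\begin{equation}\label{eqY}
|Y|+|\nabla^\Sigma Y-\Id|\le Cq .
\end{equation}
\end{lem}

\begin{proof}
Fix $r\le1$ less than half the injectivity radius of every slice. Let $\chi=\chi(\delta)$ be a smooth cutoff, equal to $1$ for $\delta\le r/2$ and to $0$ for $\delta\ge r$. For $\delta\le r$ let $v=\nabla^\Sigma_y(\delta^2/2)$. Then $|v|=\delta$ and $|\nabla^\Sigma v-\Id|+|\nabla^\Sigma\chi|\le C\delta$. All derivatives of $v$ and $\chi$ with respect to $(\rho,y)$ are bounded, uniformly in $y'$.

The definitions of $\mu$ and $q$ imply
\[
\nu\{\delta\le r\}\le2\mu,\qquad \int_{\delta\le r}\delta\,d\nu\le4q\mu,\qquad
\int\chi\,d\nu\ge\Big(1-\frac{3q}r\Big)\mu .
\]
Hence on the set $\{q<r/6\}$ the field
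\[
Y_0=\frac{\int\chi v\,d\nu}{\int\chi\,d\nu}
\]
is smooth, has bounded derivatives, and satisfies $|Y_0|\le Cq$. Moreover
\[
\nabla^\Sigma Y_0-\Id=
\frac{\int\big[\chi\,(\nabla^\Sigma v-\Id)+\nabla^\Sigma\chi\otimes(v-Y_0)\big]d\nu}{\int\chi\,d\nu}=O(q).
\]

The functions $\log(1+\delta)$ are uniformly Lipschitz in $(\rho,y)$ with respect to $g$. Therefore $q=1-\mu^{-1}\int(1+\delta)^{-2}d\nu$ is Lipschitz. Average $q$ with a smooth radial kernel of small fixed radius and compose with a cutoff. This gives a function $\eta$ with bounded derivatives, equal to $1$ where $q\le r/24$ and to $0$ where $q\ge r/12$. Set $Y=\eta Y_0$. We have proved \eqref{eqY} where $q\le r/24$. Elsewhere it holds because its left-hand side is bounded.
\end{proof}

Now define
\[
\xi=-A(Y),\qquad E=2A+L_\xi g_\rho .
\]
In components,
\[
E_{ij}=A_{jl}(\Id-\nabla^\Sigma Y)_i^{\ l}+A_{il}(\Id-\nabla^\Sigma Y)_j^{\ l}
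-(\nabla^\Sigma_iA_{jl}+\nabla^\Sigma_jA_{il})Y^l .
\]
Lemmas \ref{lemMeasure} and \ref{lemY} give
\begin{equation}\label{eqE}
|\xi|+|E|\le Caq,\qquad |\nabla^j\xi|+|\nabla^jE|\le C_ja .
\end{equation}
Let $\phi_\rho$ be the flow on $\Sigma$ of the $\rho$-dependent field $\xi$, with $\phi_{\rho_0}=\mathrm{id}$. The next estimate is the heart of the construction.

\begin{prop}\label{propKey}
If $\rho_0$ is large enough, then for all $y\in\Sigma$ and $R\ge\rho_0$,
\[
\int_R^\infty|E|(\rho,\phi_\rho(y))\,d\rho\le C\sup_\Sigma\mu(R,\cdot)^{1/p}.
\]
\end{prop}

\begin{proof}
A dot denotes the derivative along the trajectory $\rho\mapsto(\rho,\phi_\rho(y))$. For fixed $y'$, the distance $\delta_\rho(\phi_\rho(y),y')$ is locally Lipschitz in $\rho$. Since $\partial_\rho g_\rho\ge g_\rho$, it satisfies $\dot\delta\ge\frac12\delta-|\xi|$ almost everywhere. Consequently
\[
\dot\mu=-\int\frac{\dot\delta\,d\nu}{(1+\delta)^2}
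\le-\tfrac12q\mu+|\xi|\mu\le-\big(\tfrac12-Ca\big)q\mu\le-\tfrac14q\mu
\]
if $\rho_0$ is large. By \eqref{eqMu} and \eqref{eqE},
\[
|E|\le C\mu^{1/p}q\le-4Cp\,\frac{d}{d\rho}\mu^{1/p}.
\]
Integration from $R$ to $\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The metrics $\gamma_\rho=e^{-2\rho}\phi_\rho^*g_\rho$ satisfy
\begin{equation}\label{eqGamma}
\partial_\rho\gamma_\rho=e^{-2\rho}\phi_\rho^*E .
\end{equation}
Thus $|\partial_\rho\log\gamma_\rho(v,v)|\le|E|(\rho,\phi_\rho(y))$ for every nonzero $v\in T_y\Sigma$. By Proposition \ref{propKey} and \eqref{eqMu}, $\gamma_\rho$ converges uniformly to a continuous, positive definite metric $\gamma_\infty$.

Let $\Phi(\rho,y)=(\rho,\phi_\rho(y))$ and $x=e^{-\rho}$. Attach the collar $[0,e^{-\rho_0})\times\Sigma$ to $X$ by means of $\Phi$. The result is a smooth compact manifold $\Xb$ diffeomorphic to $\bD$. On the collar,
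\begin{equation}\label{eqGbar}
\gb=(1+|\xi|^2\circ\Phi)\,dx^2-2\,\theta\,dx+\gamma_\rho,\qquad \theta=e^{-\rho}\phi_\rho^*\xi^\flat .
\end{equation}
Since $|\theta|_{\gamma_\rho}=|\xi|\circ\Phi\to0$, the metric $\gb$ extends continuously, with boundary value $dx^2+\gamma_\infty$.
\end{proof}

To measure regularity in a chart $(y^i)$ of $\Sigma$, we use the vector fields $D_0=\partial_\rho$ and $D_i=e^{-\rho}\partial_i$. They satisfy
\begin{equation}\label{eqD}
\begin{gathered}
D_i(D_0+c)=(D_0+c+1)D_i,\\
x^2\partial_x^2=D_0(D_0+1),\qquad x^2\partial_x\partial_i=-D_iD_0,\qquad x^2\partial_i\partial_j=D_iD_j .
\end{gathered}
\end{equation}
For the measure $e^{m\rho}d\rho\,dy$ on $[\rho_0,\infty)$ times a ball, and for $f$ with bounded initial values, Young's inequality shows that
\begin{equation}\label{eqODE}
(D_0+c)f\in L^p\ \text{ and }\ c>m/p\qquad\Longrightarrow\qquad f\in L^p .
\end{equation}

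\begin{proof}[Proof of Theorem \ref{thmB}, {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}]
The metrics $\gamma_\rho$ are uniformly equivalent, so $\Phi^*dV_g$ is comparable to $e^{m\rho}d\rho\,dy$. Let $\Gamma$ be the Christoffel symbols of $\gamma_\rho$. By \eqref{eqGamma}, $\partial_\rho\Gamma$ is the pullback of a $(1,2)$-tensor formed linearly from $\nabla^\Sigma E$. Its components are $O(e^\rho)$, whence $\Gamma=O(e^\rho)$. The components of its covariant derivative are $O(e^{2\rho})$, whence $\partial_i\Gamma=O(e^{2\rho})$.

Let $T$ be a tangential covariant $l$-tensor with $|\nabla^jT|\le C_ja$ for all $j$. We have $\partial_\rho\phi_\rho^*T=\phi_\rho^*(\partial_\rho T+L_\xi T)$, and $\partial_\rho T+L_\xi T$ obeys the same bounds as $T$. In view of the bounds on $\Gamma$, the components of $e^{-l\rho}\phi_\rho^*T$ and their $D$-derivatives of order at most two are $O(a\circ\Phi)$.

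We apply this to $E$, $\xi^\flat$ and $|\xi|^2$. By \eqref{eqGamma}--\eqref{eqD}, all components of $x^2\partial^2\gb$ are $O(a\circ\Phi)$, except possibly $D_iD_j\gamma_\rho$. For these,
\[
(D_0+2)D_iD_j\gamma_\rho=D_iD_j\partial_\rho\gamma_\rho=O(a\circ\Phi),
\]
and \eqref{eqODE} applies because $p>m/2$. This proves (ii).

Uspenskii's trace theorem, see \cite{MR}, states the following. If $F$ is continuous on $\{x\ge0\}$, smooth for $x>0$, and $x^{p(2-s)-1}|\partial^2F|^p$ is locally integrable up to the boundary for some $s\in(0,2)$, then $F(0,\cdot)$ is locally of class $B^s_{p,p}$. With $s=m/p$ this is the implication (ii)$\Rightarrow$(iii).
\end{proof}

\section{Integral estimate for the Weyl tensor}\label{secWeyl}

In this section we assume (iii) and prove (i). The hypothesis contains no information on derivatives of $\gb$ in the interior. We first construct better coordinates, then estimate the first derivatives of the metric in $L^{2p}$, and finally its second derivatives in $L^p$.

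Let $(x,y_0)$ be a boundary chart and let $z_j\to P\in\partial X$. By \emph{blowing up} we mean passing to the coordinates $(x,y_0-y_0(z_j))/x(z_j)$ and letting $j\to\infty$. The metric converges locally uniformly to $x^{-2}\gb(P)$. After a linear substitution $y=y_0+cx$, this limit takes the form
\begin{equation}\label{eqModel}
x^{-2}\big(\ell^2dx^2+\gamma_{ij}(P)\,dy^idy^j\big),\qquad \gamma=\gb|_{T\partial X}.
\end{equation}

\begin{lem}\label{lemTau}
$X$ has bounded geometry and contains an essential set. Blow-ups converge in the pointed $C^\infty$ sense, and $\ell=1$. There is a smooth function $\tau$ with $\tau+\log x$ bounded such that $|d\tau|\to1$ and $\nabla^2\tau-(g-d\tau^2)\to0$ at infinity.
\end{lem}

\begin{proof}
By the uniform convergence, small balls have almost Euclidean volume. By Anderson's theorem \cite{A1}, this and the bound on $\Ric$ give a lower bound for the harmonic radius. The Einstein equation then gives bounded geometry and smooth convergence. The limit is Einstein, so $\ell=1$ and $W\to0$.

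For a function $f$, let $\tilde f$ be its average against a fixed smooth radial kernel of small support. On the model \eqref{eqModel}, averaging changes $\log x$ by a constant. Hence $\tau=-\widetilde{\log x}$ has the stated properties. The Hessian of $e^\tau$ is positive definite near infinity, so $\{\tau\le R\}$ is an essential set for large $R$.
\end{proof}

Let $G$ be the minimal Green operator of $-\Delta$, and put
\[
Mf(z)=\int_Xe^{-(m+\frac14)d(z,z')}f(z')\,dV_g(z').
\]

\begin{lem}\label{lemGreen}
\begin{enumerate}[\rm(a)]
\item $G$ is bounded on $L^r$ for $1<r<\infty$.
\item $Gx\le Cx$, and $G\one_{\{T\le\tau\le T+1\}}\le C$ uniformly in $T$.
\item For $f\ge0$ we have $Mf\le C\,Gf$ and $GMf\le C\,Gf$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\Delta\tau\to m$ and $|d\tau|\to1$, the essential spectrum of $-\Delta$ lies in $[m^2/4,\infty)$. The volume is infinite, so $0$ is not an eigenvalue. The heat semigroup therefore decays exponentially on $L^2$, and by interpolation on $L^r$.

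(b) Let $v=(1+e^{\tau-T})^{-1}$. As $m\ge3$, there is a compact set $K$, independent of $T$, outside which $-\Delta e^{-\tau}\ge e^{-\tau}$ and $-\Delta v\ge v(1-v)$. The maximum principle gives $G\one_K\le Ce^{-\tau}$. It then gives $Ge^{-\tau}\le e^{-\tau}+CG\one_K$ and $G(v(1-v))\le v+CG\one_K$.

(c) As $\Ric\ge-mg$, the heat kernel is at least that of $\bH^n$ \cite{CY}. Hence $G(z,z')\ge ce^{-md(z,z')}$, which gives the first inequality. For $j\ge1$, the ball $B_j(z')$ is covered by $Cj$ of the strips in (b), so $G\one_{B_j(z')}\le Cj$. Therefore
\[
G\one_{B_j(z')}\le Cj\,e^{mj}\,G(\cdot,z')
\]
on $B_j(z')$, and then everywhere by the maximum principle. Multiply by $e^{-(m+\frac14)j}$, sum over $j$, and integrate against $f(z')$.
\end{proof}

Fix $P\in\partial X$ and a chart $(x,y_0)$ centered at $P$. Extend the functions $y_0^i$ smoothly to $\Xb$. Since $|dy_0|_g=O(x)$, both $\tilde y_0-y_0$ and $\Delta\tilde y_0$ are $O(x)$. By Lemma \ref{lemGreen}(b), the functions
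\[
y^i=\tilde y^i_0+G\Delta\tilde y^i_0,\qquad 1\le i\le m,
\]
are harmonic and satisfy $y=y_0+O(x)$. Near $P$ we define $t$ and $U=(k,b,\sigma)$ by
\begin{gather*}
e^{-2mt}=\det\langle dy^i,dy^j\rangle,\\
k^{ij}=e^{2t}\langle dy^i,dy^j\rangle,\qquad b^i=e^t\langle dt,dy^i\rangle,\qquad \sigma=|dt|^2-1 .
\end{gather*}
Thus $\det k=1$. From now on $D_0=\partial_t$ and $D_i=e^{-t}\partial_{y^i}$, and we use \eqref{eqD} and \eqref{eqODE} with $t$ in place of $\rho$. We write
\[
Z=(b,\sigma,DU),\qquad \kappa=(\det\gamma)^{1/m}\gamma^{-1}.
\]

\begin{lem}\label{lemCoord}
For small $r$ and large $t_0$, the functions $(t,y)$ are coordinates on a region $\Omega=(t_0,\infty)\times\{|y|<r\}$ which contains all points of $X$ near $P$. On $\Omega$ the function $t+\log x$ and the covariant derivatives of the frame $D$ are bounded. As $t\to\infty$, $k(t,y)\to\kappa(y)$ and $D^\alpha Z\to0$ uniformly, for every $\alpha$.
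\end{lem}

\begin{proof}
Blow up at any boundary point near $P$. The rescaled functions $y^i$ subconverge smoothly to harmonic functions on the model \eqref{eqModel}. These differ from the coordinates $y^i$ of the model by harmonic functions $f$ with $|f|\le Cx$. The bounded function $u=f/x$ satisfies
\[
\Delta u+2\langle d\log x,du\rangle=(m-1)u,
\]
so it vanishes by the Omori--Yau maximum principle. In the limit, therefore, $t+\log x$ is constant and $U=(\kappa,0,0)$. This proves the asymptotic statements and shows that $(t,y)$ is a local diffeomorphism.

Two points with the same $(t,y)$ are at bounded distance from each other. By blowing up again, they coincide when $t$ is large. Finally $(t,y)$ is proper over $\Omega$, hence onto.
\end{proof}

We take $r$ small enough that these statements also hold on the unit balls centered in $\Omega$. We write $f_1\equiv f_2$ if $f_1-f_2$ is a finite sum of terms $c\,D^\alpha Z\,D^\beta Z$, where $c$ is bounded with all its derivatives. This relation can be differentiated.

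\begin{lem}\label{lemEq}
On $\Omega$ we have
\begin{align}
\Delta k&\equiv0,\label{eqK}\\
(D_0+m)\sigma&\equiv\tfrac1{m-1}D_iD_jk^{ij},\label{eqS}\\
(D_0+m-1)b^i&\equiv\tfrac12k^{ij}D_j\sigma-D_jk^{ij}.\label{eqB}
\end{align}
Moreover, for every $\alpha$,
\begin{equation}\label{eqZ}
\sup_{B_{1/2}(z)}|D^\alpha Z|\le C_\alpha\|Z\|_{L^2(B_1(z))}.
\end{equation}
\end{lem}

\begin{proof}
The inverse metric is $(1+\sigma)D_0^2+2b^iD_0D_i+k^{ij}D_iD_j$, where products are symmetric tensor products. Let $\omega^i=e^tdy^i$ and
\[
B^i=e^t\nabla^2y^i+dt\otimes\omega^i+\omega^i\otimes dt .
\]
The components of $B^i$ in the frame $D$ are smooth functions of $(U,DU)$. They vanish when $Z=0$, since such a $1$-jet is that of a hyperbolic metric $dt^2+e^{2t}k_{ij}dy^idy^j$ with constant $k$. Hence $B^i=O(Z)$. Bochner's formula gives
\[
\Delta\langle dy^i,dy^j\rangle=2\langle\nabla^2y^i,\nabla^2y^j\rangle-2m\langle dy^i,dy^j\rangle .
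\]
We use it to expand $\Delta(e^{2t}\langle dy^i,dy^j\rangle)$. The terms linear in $B$ cancel, and we find
\[
\Delta k^{ij}=2(\Delta t-m)k^{ij}+2\langle B^i,B^j\rangle-4b^ib^j .
\]
Since $\det k=1$, the trace $k_{ij}\Delta k^{ij}$ is quadratic in $Dk$. It follows that $\Delta t\equiv m$, and then that \eqref{eqK} holds.

The volume density is $e^{mt}(1+\sigma-k_{ij}b^ib^j)^{-1/2}$. Writing $\Delta y^i=0$ in divergence form gives \eqref{eqB}.

Let $H$ be the mean curvature of a level set of $t$, and $R$ its scalar curvature. Its shape operator is $\Id+O(Z)$, so the Gauss equation gives $R\equiv2(m-1)(H-m)$. Its inverse metric is $e^{-2t}(k^{ij}-b^ib^j/(1+\sigma))$ and $\det k=1$, so $R\equiv-D_iD_jk^{ij}$. With $\mathbf n=\nabla t/|dt|$,
\[
m\equiv\Delta t=H|dt|+\mathbf n(|dt|)\equiv H+\tfrac12(D_0+m)\sigma .
\]
These three relations yield \eqref{eqS}.

Finally, apply Bochner's formula to $|dt|^2$ and $\langle dt,dy^i\rangle$, using $d\Delta t\equiv0$. Together with \eqref{eqK}, it shows that $\Delta U$ is a linear combination of the components of $Z$, with coefficients bounded with all their derivatives. On $B_1(z)$ this is a linear elliptic system for $(k-\bar k,b,\sigma)$, where $\bar k$ is the mean of $k$. Interior estimates and the Poincar\'e inequality give \eqref{eqZ}.
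\end{proof}

We now bring in the regularity of the conformal infinity. Let $\cL^p$ be the space of functions on $\Omega$ which lie in $L^p(dV_g)$ together with all their $D$-derivatives. The matrix $\kappa$ depends only on the conformal class of $\gamma$. The space $C^0\cap B^{m/p}_{p,p}$ is locally stable under smooth functions, so after a cutoff in $y$ we have
\[
\kappa\in B^{m/p}_{p,p}(\bR^m)\subset B^{m/2p}_{2p,2p}(\bR^m),\qquad \frac mp<2,\qquad \frac m{2p}<1 .
\]
Let $k_0(t,\cdot)$ be the convolution of $\kappa$ with an even mollifier at scale $e^{-t}$. Then $D_ik_0$ is the convolution of $\kappa$ with a kernel of mean zero. The kernels of $D_0k_0$ and $D_iD_jk_0$ also have vanishing first moments. The description of Besov spaces by such convolutions gives
\begin{equation}\label{eqK0}
Dk_0\in\cL^{2p},\qquad D_0k_0,\ D_iD_jk_0\in\cL^p .
\end{equation}
Since the $y^i$ are harmonic, $\Delta$ contains no first order term in $D_i$. Thus $\Delta k_0\in\cL^p$, and this function is also bounded. Set
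\[
k_1=k_0+G(\one_\Omega\Delta k_0),\qquad u=k-k_1,\qquad F=\one_\Omega|\nabla k_1|^2+x^2 .
\]
By Lemma \ref{lemGreen}(a) and interior estimates, $k_1-k_0\in W^{2,s}$ for all $s\in[p,\infty)$. Hence $k_1$ is harmonic on $\Omega$, both $u$ and $\nabla u$ tend to zero as $t\to\infty$, and $F\in L^p\cap L^\infty$. Here $x^2\in L^p$ because $2p>m$.

\begin{prop}\label{propZ}
After shrinking $\Omega$, we have $Z\in\cL^{2p}$.
\end{prop}

\begin{proof}
Keep $k_1$ and $F$ fixed. Let $\eps\in(0,1)$, and increase $t_0$ depending on $\eps$. Constants $c,C$ are independent of $\eps$ and $t_0$, while constants $C'$ may depend on them. Choose a cutoff $\zeta=\zeta_1(y)\zeta_2(t)$ supported in $\Omega$, with $\zeta_1=1$ for $|y|\le r/2$ and $\zeta_2=1$ for $t\ge t_0+1$. Since $\Delta y=0$,
\[
|\nabla\zeta|^2+|\Delta\zeta|\le C'x^2 .
\]

\emph{Step 1: $Dk$ controls $Z$.} Define $N\ge0$ by
\[
N(z)^2=\int_{B_1(z)}\big(|Dk|^2+\eps^2|Z|^2\big)dV_g .
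\]
By \eqref{eqZ} and Lemma \ref{lemCoord}, if $t_0$ is large then the quadratic terms in \eqref{eqK}--\eqref{eqB}, and their derivatives up to any fixed order, are at most $N(z)$ on $B_{1/2}(z)$. Interior estimates for \eqref{eqK} then give $|D^\alpha k|\le CN$ for $1\le|\alpha|\le4$.

By \eqref{eqS} and \eqref{eqD}, each of $\sigma$, $D_i\sigma$, $D_iD_j\sigma$ solves an equation $(D_0+c)f=O(N)$ with $c\ge m$. We integrate these equations from $t_0$, insert the result in \eqref{eqB} and in its $D_j$-derivative, and integrate again. The equations themselves then bound $D_0\sigma$ and $D_0b$. We obtain
\[
|Z|(t,y)\le CN(t,y)+C\int_{t_0}^te^{-(m-1)(t-s)}N(s,y)\,ds+C'e^{-t}.
\]
Since $m\ge3$, we have $2(m-1)\ge m+1$. The Cauchy--Schwarz inequality gives
\[
|Z|^2(t,y)\le CN^2(t,y)+C\int_{t_0}^te^{-(m+\frac34)(t-s)}N^2(s,y)\,ds+C'e^{-2t}.
\]
As $|D_0|\to1$, we may assume $(m+\frac14)\,d((t,y),(s,y))\le(m+\frac12)(t-s)$. On $B_1(s,y)$ we have $\zeta_1(y)\le\zeta+C'x$. With $h=\zeta^2(|Dk|^2+\eps^2|Z|^2)$, it follows that
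\begin{equation}\label{eqPoint}
\zeta^2|Z|^2(z)\le C\,M\big(\one_{\{\tau\le\tau(z)+C\}}h\big)(z)+C'M(x^2)(z).
\end{equation}
Let $\chi_T=\chi(\tau-T)$, where $\chi$ is a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We multiply \eqref{eqPoint} by $\chi_T$ and apply $G$. Since $h\to0$ at infinity, parts (b) and (c) of Lemma \ref{lemGreen} yield, as $T\to\infty$,
\begin{equation}\label{eqG1}
G(\chi_T\zeta^2|Z|^2)\le C\,G(\chi_Th)+C'GF+o(1).
\end{equation}

\emph{Step 2: the boundary values control $Dk$.} The proof of \eqref{eqK} shows that $|\Delta u|\le C|Z|^2$. Since $u\to0$, for large $t_0$ we get
\begin{align*}
\Delta(\zeta^2|u|^2)&\ge\zeta^2|\nabla u|^2-\eps\zeta^2|Z|^2-C'x^2\\
&\ge c\,\zeta^2|Dk|^2-\eps\zeta^2|Z|^2-C'F .
\end{align*}
The function $v=\chi_T\zeta^2|u|^2$ has compact support, so $G\Delta v=-v\le0$. The terms of $\Delta v$ containing derivatives of $\chi_T$ are supported in $\{T\le\tau\le T+1\}$ and tend uniformly to zero. Lemma \ref{lemGreen}(b) therefore gives
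\begin{equation}\label{eqG2}
c\,G(\chi_T\zeta^2|Dk|^2)\le\eps\,G(\chi_T\zeta^2|Z|^2)+C'GF+o(1).
\end{equation}

\emph{Step 3: absorption.} All terms in \eqref{eqG1} and \eqref{eqG2} are finite. For small $\eps$ the two inequalities combine to give $G(\chi_T\zeta^2|Z|^2)\le C'GF+o(1)$. Letting $T\to\infty$, we get $Gh\le C'GF$. By \eqref{eqPoint} and Lemma \ref{lemGreen}(c),
\[
\zeta^2|Z|^2\le C'GF .
\]
The right-hand side is in $L^p$ by Lemma \ref{lemGreen}(a). The derivatives of $Z$ are then controlled by \eqref{eqZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, {\rm(iii)$\Rightarrow$(i)}]
Lemma \ref{lemTau} provides the essential set. It remains to prove that $W\in L^p$ near each $P\in\partial X$, and we shrink $\Omega$ as needed. By Proposition \ref{propZ}, the relations \eqref{eqK}--\eqref{eqB} now hold modulo $\cL^p$.

Let $\zeta$ be a cutoff as above, supported in the smaller region. Then $\Delta(\zeta u)\in L^p\cap L^\infty$. The function $\zeta u+G\Delta(\zeta u)$ is harmonic and tends to zero at infinity, so it vanishes. Thus $\zeta u\in L^p$, and $k-k_0\in L^p$ near $P$. Since $\Delta(k-k_0)\in\cL^p$, interior estimates give $k-k_0\in\cL^p$. By \eqref{eqK0},
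\[
D_0k,\ D_iD_jk\in\cL^p .
\]
By \eqref{eqD}, the implication \eqref{eqODE} also holds for $\cL^p$. Hence \eqref{eqS} gives $\sigma\in\cL^p$. Next apply $D_j$ and $D_0+1$ to \eqref{eqB}, and use $(D_0+1)D_jk=D_jD_0k$. We find
\[
(D_0+m)D_jb\in\cL^p,\qquad (D_0+m-1)(D_0+1)b\in\cL^p .
\]
As $m-1\ge2>m/p$, both $D_jb$ and $(D_0+1)b$ belong to $\cL^p$.

Put $\hat x=e^{-t}$. In the coordinates $(\hat x,y)$, the inverse of $\hat g=\hat x^2g$ has components $1+\sigma$, $-b^i$ and $k^{ij}$. By \eqref{eqD}, we have shown that $\hat x^2\partial^2U\in L^p$ and $\hat x\,\partial U\in L^{2p}$. The conformal invariance of the Weyl tensor gives
\[
|W|_g=\hat x^2|W(\hat g)|_{\hat g}\le C\hat x^2\big(|\partial^2U|+|\partial U|^2\big)\in L^p(dV_g).\qedhere
\]
\end{proof}

\section{Applications}\label{secApp}

Any two $C^0$-conformally compact metrics on the same $\Xb$ are uniformly equivalent. Theorem \ref{thmA} therefore determines the bi-Lipschitz type of $X$ from the diffeomorphism type of $\bD$. The simplest case is the following.

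\begin{thm}
A simply connected Einstein manifold $(X^n,g)$ with nonpositive sectional curvature and $W\in L^p$ for some $p\in[1,\infty)$ is bi-Lipschitz diffeomorphic to $\bH^n$.
\end{thm}

\begin{proof}
The curvature is bounded and the injectivity radius is infinite, so $W\to0$ as in Lemma \ref{lemBG}. A large geodesic ball is then an essential set, and $\Xb$ is a closed ball.
\end{proof}

Next let $(M^n,h,V)$ be a complete static vacuum, that is, $V>0$, $\Ric_h+nh=V^{-1}\nabla^2V$ and $\Delta_hV=nV$. In \cite[\S4]{GJS} the potential $V$ is expected to grow like $e^\rho$. We confirm this growth rate under any finite integral bound. Let $\mathbf K$ be the curvature tensor of constant curvature $-1$ built from $h$.

\begin{thm}
Let $n\ge3$. Suppose that $(M^n,h)$ has an essential set $\bD$, that $\langle dV,d\rho\rangle>0$ outside $\bD$, and that $\int_MV|\mathrm{Rm}_h-\mathbf K|^p\,dV_h<\infty$ for some $p\in[1,\infty)$. Then $(M,h)$ is $C^0$-conformally compact with defining function $e^{-\rho}$ near infinity, and $e^{-\rho}V$ extends to a positive continuous function on $\overline M$.
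\end{thm}

\begin{proof}
As computed in \cite[\S4]{GJS}, the metric $g=V^2d\theta^2+h$ on $\bS^1\times M$ is Einstein, $|W_g|$ is comparable to $|\mathrm{Rm}_h-\mathbf K|$, and $\rho$ is $g$-convex with strictly convex level sets. The curvature of $h$ is bounded, because it is negative outside $\bD$ and the scalar curvature is constant. The proof of Lemma \ref{lemBG} now gives $W_g\to0$. Hence $\bS^1\times\{\rho\le R\}$ is an essential set for large $R$.

Every step of Sections \ref{secBasic} and \ref{secComp} commutes with the circle action. This action therefore extends smoothly and freely to $\Xb$, preserving $x$ and $\gb$. On $\overline M=\Xb/\bS^1$ the quotient metric is $x^2h$, and $xV=|\partial_\theta|_{\gb}$.
\end{proof}

Finally we show that the exponential decay found in \cite{GJS} fails for every exponent above the threshold.

\begin{prop}\label{propEx}
For $n\ge4$ and $\frac{n-1}2<p<\infty$, there is a negatively curved Einstein metric on the $n$-ball with $W\in L^p$ such that $e^{\alpha\rho}|W|$ is unbounded for every $\alpha>0$.
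\end{prop}

\begin{proof}
We first adapt the construction of Graham and Lee \cite{GL}. Near infinity write the hyperbolic metric as $g_{\bH}=x^{-2}(dx^2+(1-x^2/4)^2\gamma_0)$. Let $\mathcal B$ be the Banach space of symmetric $2$-tensors on $\bS^m$ of class $C^0\cap B^{m/p}_{p,p}$. For $h\in\mathcal B$, let $h_x$ be its mollification at scale $x$, defined by a partition of unity. Set $g^0_h=g_{\bH}+\chi(x)x^{-2}h_x$, where $\chi$ is a cutoff equal to $1$ near $x=0$. For small $h$,
\[
|\Ric(g_h^0)+mg_h^0|\le C\big(x\|h\|_{C^0}+|Dh_x|+|D^2h_x|\big).
\]
Fix $r>\max(n,p)$. As in \eqref{eqK0}, this error is $O(\|h\|_{\mathcal B})$ in $L^r$. It is also $O(\|h\|_{\mathcal B})$ in $C^1(X,g_{\bH})$.

On $\bH^n$, the linearized Einstein operator in the Bianchi gauge is an isomorphism from $W^{2,r}$ to $L^r$ \cite[Theorem C]{Le}. For $h$ in a small ball of $\mathcal B$, the implicit function theorem gives a solution $g_h=g_h^0+e(h)$ of the gauged equation with reference metric $g^0_h$. Here $e(h)\in W^{2,r}$ is small and depends continuously on $h$. It tends to zero at infinity in $C^1$, and it is small in $C^2$ by Schauder estimates. Thus $g_h$ has negative curvature, and the maximum principle makes the gauge term vanish, as in \cite{GL}. So $g_h$ is Einstein with conformal infinity $[\gamma_0+h]$. Theorem \ref{thmB} gives $W(g_h)\in L^p$.

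Suppose that every $W(g_h)$ decays exponentially. By Baire's theorem, one of the closed sets $\{h:|W(g_h)|\le Nx^{1/N}\}$, $N\in\mathbb N$, contains a ball. Let $h_*$ be its center, and take a chart centered at a point $P\in\bS^m$. Since $m\ge3$, there are arbitrarily small tensors $\eta\in C_c^\infty(\bR^m)$ for which $\gamma=(\gamma_0+h_*)(P)+\eta$ is not locally conformally flat. The Besov seminorm is scale invariant, so for small $\eta$ the tensors $h_j$ with components $h_*(y)+\eta(2^jy)$ all lie in that ball.

Dilate $g_{h_j}$ by $2^j$ about $P$. A subsequence converges to a metric $g_\infty$ on the half-space which is uniformly equivalent to the hyperbolic one and has constant curvature $-1$. The limit of $e(h_j)$ lies in $W^{2,r}$, so $x^2g_\infty$ extends continuously with boundary value $dx^2+\gamma$.

An isometry from $g_\infty$ to $\bH^n$ is bi-Lipschitz for the standard metric, so it has a quasiconformal boundary map $f$. At almost every $y$ the differential $df(y)$ exists and is invertible. Blowing up at $y$ exhibits $df(y)$ as the boundary map of an isometry from $x^{-2}(dx^2+\gamma(y))$ to $\bH^n$. Hence $f$ is $1$-quasiconformal with respect to $\gamma$. A $1$-quasiconformal map between smooth metrics is a smooth conformal diffeomorphism \cite{LS}. This contradicts the choice of $\eta$.
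\end{proof}

\end{document}
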